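\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}
\def\bC{\mathbb C}\def\bP{\mathbb P}\def\bS{\mathbb S}
\def\OP{\mathbb{OP}^2}
\def\cC{\mathcal C}\def\cI{\mathcal I}\def\cO{\mathcal O}
\def\fg{\mathfrak g}\def\fn{\mathfrak n}\def\fe{\mathfrak e}
\def\Gr{\mathrm{Gr}}\def\LG{\mathrm{LG}}\def\GL{\mathrm{GL}}
\def\Sym{\mathrm{Sym}}\def\Hom{\mathrm{Hom}}\def\im{\mathrm{im}\,}
\newcommand\gen[1]{\langle #1\rangle}

\begin{document}
\title[Smoothable Schubert varieties]{Smoothable Schubert varieties in compact Hermitian symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Schubert varieties $X_w$ in a compact Hermitian symmetric space $X$ that are homologous to a smooth subvariety of $X$. This settles the question that motivated the rigidity theorems of Walters, Bryant, Hong and Robles--The. The answer is a short list, and the same list gives the $X_w$ that are smoothable as abstract projective varieties.

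The main tool is a flatness theorem: at a smooth point of any subvariety homologous to $X_w$, the scheme of lines has a Hilbert function that depends only on $w$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}

Let $X$ be an irreducible compact Hermitian symmetric space (CHSS). The class of every subvariety of $X$ is a sum of Schubert classes $[X_w]$, yet few of the $X_w$ are smooth. Borel and Haefliger \cite{BH} asked how far the classes of singular varieties can be represented by smooth ones. For Schubert varieties the question is this: for which $w$ is there a smooth subvariety $Y\subset X$ with $[Y]=[X_w]$?

The answer is delicate even in small Grassmannians. In $\Gr(3,6)$ the Schubert varieties of classes $\sigma_1$, $\sigma_2$ and $\sigma_{2,1}$ are all singular. The first is homologous to a smooth hyperplane section. The second is not homologous to any smooth subvariety, by a theorem of Hartshorne, Rees and Thomas \cite{HRT}. The third is homologous to the Lagrangian Grassmannian. We will see that $\sigma_{2,1}$ has a smooth representative in $\Gr(3,n)$ for all $n\ge6$, but has none in $\Gr(4,8)$.

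We work over $\bC$. Subvarieties are closed, reduced and irreducible.

\subsection{History}

Most work on the question has proceeded through rigidity. One calls $X_w$ \emph{Schur rigid} if its translates are the only subvarieties whose class is a multiple of $[X_w]$. A singular Schur rigid $X_w$ is clearly not homologous to a smooth subvariety. Walters \cite{Wal} and Bryant \cite{Bry} studied this property by means of differential systems. Hong treated the smooth Schubert varieties \cite{Hong07} and many singular ones in Grassmannians \cite{Hong05}. The general case was resolved by a condition $\mathsf H_+$ on a Lie algebra cohomology group.

\begin{theorem*}[Robles--The \cite{RT}, Robles \cite{Rob}]
A proper Schubert variety in a CHSS is Schur rigid if and only if it satisfies $\mathsf H_+$.
\end{theorem*}

This leaves the question open whenever $\mathsf H_+$ fails. In that case every positive multiple of $[X_w]$ is the class of a subvariety \cite{CR}, but all the representatives of $[X_w]$ may still be singular.

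The closest earlier work is due to Coskun. He classified the Schubert classes of Grassmannians that are represented only by Schubert varieties, and gave a nearly sharp criterion for a Schubert class of a Grassmannian to have no smooth representative \cite{Cos11}. See \cite{Cos14} for orthogonal Grassmannians. Later work on other homogeneous varieties \cite{HM13,HM20,LSY,DL} concerns rigidity. In the opposite direction, Hamaker, Patrias, Pechenik and Williams \cite{HPPW} showed that certain homogeneous subvarieties of minuscule varieties are rationally equivalent to Schubert varieties. Their examples include $\Gr(q,N)\subset\bS_N$ and $\bS_6\subset E_7/P_7$, where $\bS_N$ is the spinor variety. Both appear in our list.

\subsection{Strategy}

Suppose that $Y$ is smooth and $[Y]=[X_w]$. A theorem of Brion \cite{Bri} implies that $Y$ is a linear section of $X$. Let $T$ be its tangent space at a general point. The lines of $Y$ through that point form the scheme $\cC_T=\cC\cap\bP T$, where $\cC$ is the variety of lines of $X$ through the point. This scheme is smooth because $Y$ is. The use of lines in rigidity problems is due to Hwang, Mok and Hong; see \cite{HM13}.

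The new step is to show that $\cC_T$ is a \emph{flat} deformation of the corresponding scheme $\cC_w$ for $X_w$. The intersection $\cC\cap\bP T$ is usually far from proper, so no dimension count gives this. Instead we read the Hilbert function of $\cC_T$ from the coordinate ring of the closure $X_T$ of $T$ in $X$. (The varieties $X_T$ already appear in \cite{Bry}.) It then remains to decide when the explicit scheme $\cC_w$ can be smoothed inside the smaller homogeneous variety $\cC$. That can be done by projective geometry.

\subsection{Contents}

The main result is Theorem \ref{T:main}, which lists the relevant $w$. In geometric terms it says the following.

\begin{theorem*}
A Schubert variety $X_w$ in a CHSS $X$ is homologous to a smooth subvariety if and only if it is smoothable as an abstract projective variety. This happens if and only if $[X_w]$ is the class of one of the following subvarieties of a smooth Schubert variety $X'\subset X$.
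\begin{enumerate}
\item $X'$ itself, or a general hyperplane section of $X'$.
\item A general linear section of codimension $c$. Here $X'$ is a quadric and $2c<\dim X'$; or $X'=\bS_N$ and $c=2$; or $X'=\OP$ and $c\le3$; or $X'=E_7/P_7$ and $c\le4$.\item The $k$-planes isotropic for a general skew form, in $X'\simeq\Gr(k,N)$ with $N\ge2k$.
\item $\LG(a)\times\LG(b)$ in $X'=\LG(a+b)$.
\item $\Gr(q,N)$ in $X'=\bS_N$.
\item $\bS_5$ or its general hyperplane section, in $X'=\OP$.
\item $\bS_5$, $\bS_6$, or a general linear section of $\OP$ of codimension at most two, in $X'=E_7/P_7$.
\end{enumerate}
\end{theorem*}

Section \ref{S:CHSS} collects background and proves that the two notions of smoothing agree. The flatness theorem is proved in Section \ref{S:lines}. Section \ref{S:reps} computes the classes of the varieties above, and Section \ref{S:main} excludes all other classes. The theorem concerns the class $[X_w]$ itself. We do not treat its multiples, or its expression as a difference of smooth cycles.

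\section{Compact Hermitian symmetric spaces}\label{S:CHSS}

\subsection{Notation}

We follow \cite{RT}. Write $X=G/P\subset\bP V$ for the minimal homogeneous embedding, $o=[v_0]$ for the base point, and $\fg=\fg_1\oplus\fg_0\oplus\fg_{-1}$ for the grading defined by $P$. Let $G_0\subset P$ be the Levi subgroup and $B_0=B\cap G_0$ its Borel subgroup. We identify $\fg_{-1}$ both with $T_oX$ and with the open subset $\exp(\fg_{-1})\cdot o$ of $X$. The group $G_0$ acts linearly on this chart, and its center acts by dilations. Let $\cC\subset\bP\fg_{-1}$ be the closed $G_0$-orbit; see Table \ref{t:CHSS}.

\begin{table}[ht]\renewcommand{\arraystretch}{1.2}
\caption{The CHSS and their varieties of lines.}\label{t:CHSS}
\begin{tabular}{|l|l|l|}\hline
$X$ & $\fg_{-1}$ & $\cC$\\ \hline
$\Gr(k,n)$ & $\bC^k\otimes\bC^{n-k}$ & $\bP^{k-1}\times\bP^{n-k-1}$\\
$Q^n$ & $\bC^n$ & $Q^{n-2}$\\
$\LG(n)=C_n/P_n$ & $\Sym^2\bC^n$ & $v_2(\bP^{n-1})$\\
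$\bS_n=D_n/P_n$ & $\bigwedge^2\bC^n$ & $\Gr(2,n)$\\
$\OP=E_6/P_6$ & $\bC^{16}$ & $\bS_5$\\
$E_7/P_7$ & $\bC^{27}$ & $\OP$\\ \hline
\end{tabular}
\end{table}

Given a linear subspace $T\subset\fg_{-1}$, define
$$X_T:=\overline{\exp(T)\cdot o}\ \subset X\qquad\hbox{and}\qquad \cC_T:=\cC\cap\bP T .$$
The intersection is scheme-theoretic.

\subsection{Schubert varieties}\label{S:Sch}

Schubert varieties correspond to the lower order ideals $\Delta(w)$ in the poset $\Delta(\fg_1)$ of roots of $\fg_1$. Set
$$\fn_w=\bigoplus_{\gamma\in\Delta(w)}\fg_{-\gamma},\qquad
\fn_w^\perp=\bigoplus_{\gamma\in\Delta(\fg_1)\setminus\Delta(w)}\fg_{-\gamma},\qquad \cC_w=\cC_{\fn_w}.$$
The $\fn_w$ are exactly the $B_0$-stable subspaces of $\fg_{-1}$, and $X_{\fn_w}$ is a translate of $X_w$ \cite[\S2.4]{RT}.

For a Grassmannian, $\Delta(w)$ is a Young diagram. For $\LG(n)$ it is an ideal in $\{(i,j):1\le i\le j\le n\}$, and for $\bS_n$ it is an ideal in $\{(i,j):1\le i<j\le n\}$. The pair $(i,j)$ corresponds to the basis vector $e_ie_j$, respectively $e_i\wedge e_j$, of $\fg_{-1}$. In these two cases the row lengths form a strict partition $\mu$, the \emph{shape} of $X_w$, and we write $X_\mu=X_w$. Note that $|\mu|$ is the dimension of $X_\mu$, not its codimension. Put $\delta_a=(a,a-1,\ldots,1)$. Partitions are added componentwise.

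When $G$ is simply laced we use the following facts about minuscule varieties \cite{Ses}.
\begin{enumerate}
\item[(M1)] The Schubert divisors of $X_w$ are obtained by removing one maximal element from $\Delta(w)$. Their reduced union is a hyperplane section of $X_w$. Intersections of Schubert varieties are reduced.
\item[(M2)] The Schubert varieties $\cC_\gamma$ of $\cC$ are indexed by the poset $\Delta(\fg_1)$. The scheme $\cC_w$ is the reduced union of the $\cC_\gamma$ with $\gamma\in\Delta(w)$.
\end{enumerate}

\subsection{The exceptional CHSS}\label{S:exc}

By (M2), the Schubert varieties of $\OP$ correspond to ideals of Schubert varieties of $\bS_5$. Likewise those of $E_7/P_7$ correspond to ideals of Schubert varieties of $\OP$. We describe an ideal by listing its maximal elements.

The Cayley plane has one Schubert variety in each dimension $d\le3$ and $d\ge13$. Those with $4\le d\le13$ are listed in Table \ref{t:E6}, where $d_e$ has dimension $d$ and degree $e$; compare \cite{IM}. The table also gives the sectional genus $g$. By (M1), a variety with one Schubert divisor has the degree and genus of that divisor. A variety with two Schubert divisors $Z',Z''$ has the degree and genus of $Z'\cup Z''$, namely
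\begin{equation}\label{E:genus}
\deg Z'+\deg Z''\qquad\hbox{and}\qquad g(Z')+g(Z'')+\deg(Z'\cap Z'')-1 .
\end{equation}
The degrees in Table \ref{t:E7} are obtained from (M1) in the same way.

\begin{table}[ht]\renewcommand{\arraystretch}{1.2}\small
\caption{The Schubert varieties of $\OP$ in dimensions $4$ to $13$.}\label{t:E6}
\begin{tabular}{|l|l|l|r||l|l|l|r|}\hline
$X_w$ & $\Delta(w)$ & divisors & $g$ & $X_w$ & $\Delta(w)$ & divisors & $g$\\ \hline
$4_1$ & $(3)$ & $3_1$ & 0 & $8_2$ & $(321)$ & $7_2$ & 0\\
$4_1'$ & $(21)$ & $3_1$ & 0 & $9_{12}$ & $(41),(32)$ & $8_5,8_7$ & 7\\
$5_1$ & $(4)$ & $4_1$ & 0 & $9_9$ & $(4),(321)$ & $8_7,8_2$ & 3\\
$5_2$ & $(3),(21)$ & $4_1,4_1'$ & 0 & $10_{12}$ & $(42)$ & $9_{12}$ & 7\\
$6_3$ & $(4),(21)$ & $5_1,5_2$ & 0 & $10_{21}$ & $(41),(321)$ & $9_{12},9_9$ & 16\\
$6_2$ & $(31)$ & $5_2$ & 0 & $11_{12}$ & $(43)$ & $10_{12}$ & 7\\
$7_5$ & $(4),(31)$ & $6_3,6_2$ & 1 & $11_{33}$ & $(42),(321)$ & $10_{12},10_{21}$ & 34\\
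$7_2$ & $(32)$ & $6_2$ & 0 & $12_{45}$ & $(43),(321)$ & $11_{12},11_{33}$ & 52\\
$8_5$ & $(41)$ & $7_5$ & 1 & $12_{33}$ & $(421)$ & $11_{33}$ & 34\\
$8_7$ & $(4),(32)$ & $7_5,7_2$ & 2 & $13_{78}$ & $(43),(421)$ & $12_{45},12_{33}$ & 118\\ \hline
\end{tabular}
\end{table}

\begin{table}[ht]\renewcommand{\arraystretch}{1.2}\small
\caption{The Schubert varieties of $E_7/P_7$ in dimensions $8$ to $16$, with their degrees.}\label{t:E7}
\begin{tabular}{|r|lr|lr|lr|}\hline
8 & $\gen{5_1,5_2}$ & 5 & $\gen{6_2}$ & 2 & & \\
9 & $\gen{6_3}$ & 5 & $\gen{5_1,6_2}$ & 7 & $\gen{7_2}$ & 2\\
10 & $\gen{6_3,6_2}$ & 12 & $\gen{5_1,7_2}$ & 9 & $\gen{8_2}$ & 2\\
11 & $\gen{7_5}$ & 12 & $\gen{6_3,7_2}$ & 21 & $\gen{5_1,8_2}$ & 11\\
12 & $\gen{8_5}$ & 12 & $\gen{7_5,7_2}$ & 33 & $\gen{6_3,8_2}$ & 32\\
13 & $\gen{8_5,7_2}$ & 45 & $\gen{8_7}$ & 33 & $\gen{7_5,8_2}$ & 65\\
14 & $\gen{8_5,8_7}$ & 78 & $\gen{8_5,8_2}$ & 110 & $\gen{8_7,8_2}$ & 98\\
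15 & $\gen{9_{12}}$ & 78 & $\gen{8_5,8_7,8_2}$ & 286 & $\gen{9_9}$ & 98\\
16 & $\gen{10_{12}}$ & 78 & $\gen{9_{12},8_2}$ & 364 & $\gen{9_9,8_5}$ & 384\\ \hline
\end{tabular}
\end{table}

\subsection{Fundamental forms and lines}\label{S:forms}

Grade $V$ by $V_j=(\fg_{-1})^j.v_0$. A linear form $f\in V_j^*$ restricts on the chart to the homogeneous polynomial $u\mapsto f(\exp(u)v_0)$ of degree $j$. Let $F_j\subset\Sym^j\fg_{-1}^*$ be the space of these polynomials. (For Grassmannians they are the linear combinations of the $j\times j$ minors.) Then $F_0=\bC$ and $F_1=\fg_{-1}^*$. Moreover
\begin{equation}\label{E:F}
\hbox{\emph{the ideal $I(\cC)$ is generated by $F_2$ and contains $F_j$ for all $j\ge2$,}}
\end{equation}
and the lines of $X$ through $o$ are the closures of the $\bC u$ with $[u]\in\cC$. See \cite{LM}.

\begin{lemma}\label{L:lines}
Let $Y\subset X$ be a scheme-theoretic linear section of $X$ that is smooth at $o$, and let $T=T_oY$. Then $\cC_T$ is the scheme of lines in $Y$ through $o$. If $Y$ is a smooth subvariety and $o$ is a general point of $Y$, then $\cC_T$ is smooth.
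\end{lemma}

\begin{proof}
On a smooth projective variety every line through a general point is free, so the scheme of lines through that point is smooth \cite[II.3]{Kol}. In particular, the scheme of lines in $X$ through $o$ is the reduced variety $\cC$.

A linear form $f$ vanishing on $Y$ reads $f_1+f_2+\cdots$ on the chart, with $f_j\in F_j$. The forms $f_1$ so obtained span the annihilator of $T$. By \eqref{E:F}, the subscheme of $\cC$ consisting of the lines on which $f$ vanishes is defined by $f_1$. This identifies $\cC_T$ with the scheme of lines in $Y$ through $o$, and both assertions follow.
\end{proof}

\subsection{Multiplicity-free subvarieties}

A subvariety is \emph{multiplicity-free} if its class is a sum of distinct Schubert classes. In the next theorem, (a) and the case $Z'=Z$ of (b) are the main theorem of \cite{Bri}. For the rest see \cite{Ram} and \cite[Chapter 3]{BK}.

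\begin{theorem}[Brion, Ramanathan]\label{T:Brion}
Let $Z$ be a multiplicity-free subvariety of a flag variety $M$, and let $Z_0$ be the reduced union of the Schubert varieties that occur in $[Z]$. Let $L$ be a globally generated line bundle on $M$.
\begin{enumerate}
\item[(a)] $Z$ degenerates flatly in $M$ to $Z_0$, and $Z_0$ is Cohen--Macaulay.
\item[(b)] For $Z'=Z$ and $Z'=Z_0$, the map $H^0(M,L)\to H^0(Z',L)$ is surjective and $H^i(Z',L)=0$ for $i>0$.
\item[(c)] If $L$ is ample, the ideal of a Schubert variety in $\bigoplus_mH^0(M,L^m)$ is generated in degree one.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{L:linear}
Let $Y\subset X$ be a subvariety with $[Y]=[X_w]$. Then $Y$ has the Hilbert function of $X_w$, the variety $X_w$ is a flat limit of translates of $Y$, and $Y$ is a scheme-theoretic linear section of $X$.
\end{lemma}

\begin{proof}
The first assertion follows from Theorem \ref{T:Brion}(a,b). The closure of the $G$-orbit of $Y$ in the Hilbert scheme contains a $B$-fixed point. That subscheme has class $[X_w]$, so it contains $X_w$. It equals $X_w$ because the Hilbert polynomials agree.

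Let $R$ be the coordinate ring of $X$, and take ideals in $R$. In a degeneration of $Y$ to $X_w$ the space $I(Y)_1$ tends to $I(X_w)_1$, since the two have the same dimension. Semicontinuity of rank and Theorem \ref{T:Brion}(c) give
$$\dim I(Y)_1R_{m-1}\ \ge\ \dim I(X_w)_1R_{m-1}\ =\ \dim I(X_w)_m\ =\ \dim I(Y)_m .$$
So $I(Y)$ is generated in degree one.
\end{proof}

\begin{lemma}\label{L:fields}
Let $M$ be a CHSS, and let $Z$ and $Z_0$ be as in Theorem \ref{T:Brion}. Then $H^1(Z_0,TM|_{Z_0})=0$. The vector fields on $M$ that vanish along $Z$, and those that vanish along $Z_0$, form spaces of the same dimension.
\end{lemma}

\begin{proof}
Let $\pi$ be the projection from the full flag variety to $M$. The homogeneous bundle $TM$ is irreducible and globally generated. By the Borel--Weil theorem, $TM=\pi_*L$ for a globally generated line bundle $L$, and
$$H^i(Z',TM|_{Z'})=H^i(\pi^{-1}Z',L)$$
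for every closed subscheme $Z'\subset M$. Apply Theorem \ref{T:Brion} to the multiplicity-free variety $\pi^{-1}Z$. This gives the vanishing, and shows that both spaces have dimension $h^0(M,TM)-\chi(\pi^{-1}Z_0,L)$.
\end{proof}

\subsection{Abstract smoothings}

A projective variety is \emph{smoothable} if it is a fibre of a flat projective family over a smooth connected curve whose general fibre is smooth.

\begin{proposition}\label{P:abstract}
The variety $X_w$ is smoothable if and only if it is homologous to a smooth subvariety of $X$.
\end{proposition}

\begin{proof}
If it is homologous to a smooth subvariety, it is smoothable by Lemma \ref{L:linear}. Conversely, let $\mathcal Y\to S$ be a smoothing with fibre $X_w$ over $0$. Since $X$ is smooth, the obstructions to extending the inclusion $X_w\to X$ over infinitesimal neighbourhoods of $0$ lie in $H^1(X_w,TX|_{X_w})$. This group vanishes by Lemma \ref{L:fields}. Hence $\Hom_S(\mathcal Y,X\times S)\to S$ is smooth at the inclusion; cf.\ \cite[I.2]{Kol}.

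After an \'etale base change, the inclusion therefore extends to a morphism $\mathcal Y\to X\times S$. It is a closed immersion over a neighbourhood of $0$. The general fibre is a smooth subvariety of $X$ with class $[X_w]$.
\end{proof}

\section{The scheme of lines}\label{S:lines}

\subsection{Limits}

We say that a subspace $T\subset\fg_{-1}$ is \emph{of type $w$} if $[X_T]=[X_w]$.

\begin{lemma}\label{L:limits}\quad
\begin{enumerate}
\item[(a)] If $[Y]=[X_w]$ and $o$ is a smooth point of $Y$, then $T_oY$ is of type $w$.
\item[(b)] If $T$ is of type $w$, then the closure of $G_0\cdot T$ in the Grassmannian contains $\fn_w$, and contains no other $B_0$-stable subspace.
\end{enumerate}
\end{lemma}

\begin{proof}
The class of a subvariety is a nonzero sum of Schubert classes. So an effective cycle of class $[X_w]$ has just one component, with multiplicity one.

(a) Dilate $Y$ by the center of $G_0$ and let the factor tend to infinity. The limit cycle has class $[X_w]$ and contains the linear subspace $T=T_oY$ of the chart. It therefore equals $X_T$.

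(b) The closure contains some $B_0$-stable subspace $\fn_u$, by Borel's fixed point theorem. Let $T_t\to\fn_u$ along a curve in $G_0\cdot T$. The limit of the cycles $X_{T_t}$ has class $[X_w]$ and contains $X_{\fn_u}$. Hence $u=w$.
\end{proof}

\subsection{Flatness}

The scheme $\cC_T$ is defined by the graded ring
$$A_T:=\Sym(T^*)\big/\,I(\cC)|_T .$$

\begin{proposition}\label{P:flat}
If $T$ is of type $w$, then $A_T$ and $A_{\fn_w}$ have the same Hilbert function. In particular, $\cC_w$ is a flat limit of $G_0$-translates of $\cC_T$.
\end{proposition}

\begin{proof}
Let $F=\bigoplus_jF_j$, and let $F^m$ be the span of the products of $m$ elements of $F$. This is a graded space of polynomials on $\fg_{-1}$. The $m$-th piece of the coordinate ring of $X_T$ is $F^m|_T$. Its dimension is $\sum_er_{m,e}(T)$, where
$$r_{m,e}(T)=\mathrm{rank}\big((F^m)_e\to\Sym^eT^*\big).$$
Each $r_{m,e}$ is $G_0$-invariant and lower semicontinuous in $T$. So Lemma \ref{L:limits}(b) gives $r_{m,e}(\fn_w)\le r_{m,e}(T)$. The sums over $e$ are equal, by Lemma \ref{L:linear} applied to $X_T$. Therefore
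$$r_{m,e}(T)=r_{m,e}(\fn_w)\qquad\hbox{for all } m,e .$$

Now take $m\ge1$ and $e=m+1$. A product of $m$ homogeneous elements of $F$ with total degree $m+1$ has a factor of degree at least two. By \eqref{E:F} it lies in $I(\cC)$. Conversely, $I(\cC)_{m+1}=F_2F_1^{m-1}\subset F^m$. Thus $(F^m)_{m+1}=I(\cC)_{m+1}$, and
$$\dim(A_T)_{m+1}=\dim\Sym^{m+1}T^*-r_{m,m+1}(T).$$
Degrees zero and one are trivial, so this proves the first assertion. For the second, let $T_t\to\fn_w$ along a smooth curve. The family $\cC\cap\bP T_t$ has constant Hilbert polynomial, so it is flat.
\end{proof}

Translate a smooth representative of $[X_w]$ so that $o$ is a general point of it. Lemmas \ref{L:lines}, \ref{L:linear} and \ref{L:limits} and Proposition \ref{P:flat} yield the following.

\begin{theorem}\label{T:obstruction}
If $X_w$ is homologous to a smooth subvariety, then there is a subspace $T$ of type $w$ such that $\cC_T$ is smooth. The scheme $\cC_w$ is a flat limit of translates of $\cC_T$.
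\end{theorem}

\subsection{The simply laced case}

\begin{lemma}\label{L:laced}
Suppose that $G$ is simply laced, that $X_w$ is not a point, and that $T$ is as in Theorem \ref{T:obstruction}. Then $\cC_T$ is irreducible and spans $\bP T$. The scheme $\cC_w$ is pure-dimensional and connected in codimension one, and
$$[\cC_T]=\sum_{\gamma\in\max\Delta(w)}[\cC_\gamma].$$
\end{lemma}

\begin{proof}
By (M2), $\cC_w$ is reduced. It is connected because every $\cC_\gamma$ contains the $B_0$-fixed point of $\cC$. By semicontinuity of $h^0(\cO)$, the smooth scheme $\cC_T$ is connected, hence irreducible. Its flat limit $\cC_w$ is then pure-dimensional, and the formula for the class follows.

Thus $\cC_T$ is multiplicity-free. By Theorem \ref{T:Brion}(a), $\cC_w$ is Cohen--Macaulay, hence connected in codimension one. By Theorem \ref{T:Brion}(b), the spans of $\cC_T$ and $\cC_w$ have the same dimension, and the latter span is $\bP\fn_w$.
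\end{proof}

\section{Smooth representatives}\label{S:reps}

A smooth Schubert variety $X'\subset X$ is itself a CHSS, and its Schubert varieties are Schubert varieties of $X$ with the same $\Delta(w)$. So each construction below may be carried out inside $X'$.

\subsection{Linear sections}\label{S:sections}

The Schubert divisor of a CHSS is homologous to a general hyperplane section, which is smooth. When $G$ is simply laced this can be iterated. Suppose that $Y$ is smooth of class $[X_w]$, and that $\Delta(w)$ has a unique maximal element $\gamma$. By (M1), a general hyperplane section of $Y$ is a smooth representative of the Schubert class with ideal $\Delta(w)\setminus\{\gamma\}$.

Starting from $\bS_N$, $\OP$ and $E_7/P_7$, this may be done two, three and four times, respectively. Starting from $Q^8\subset\OP$ and $Q^{10}\subset E_7/P_7$, it may be done three and four times.

\subsection{Isotropic subspaces}\label{S:iso}

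Let $S$ be the tautological bundle on $\Gr(k,N)$, with $N\ge2k$. A general skew form is a general section of the globally generated bundle $\bigwedge^2S^*$. Its zero locus is smooth. In terms of the Chern roots $x_i$ of $S^*$, the class of the zero locus is
$$\prod_{i<j}(x_i+x_j)=\sigma_{k-1,k-2,\ldots,1}.$$

\subsection{Products and Grassmannians}

An orthogonal decomposition of a symplectic space gives an embedding $\LG(a)\times\LG(b)\subset\LG(a+b)$. If $\dim U=n$, then $W\mapsto W\oplus W^\perp\subset U\oplus U^*$ embeds $\Gr(q,U)$ in $\bS_n$. Part (b) below is in \cite{HPPW}, and part (a) amounts to a known identity for products of Schur $P$-functions. We give one proof for both.

\begin{proposition}\label{P:products}\quad
\begin{enumerate}
\item[(a)] If $0\le a\le b$ and $n=a+b$, then $\LG(a)\times\LG(b)\subset\LG(n)$ has class $[X_\mu]$ with $\mu=\delta_a+\delta_b$.
\item[(b)] If $0\le2q\le n$, then $\Gr(q,n)\subset\bS_n$ has class $[X_\mu]$ with $\mu=(n-1,n-3,\ldots,n-2q+1)$.
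\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $a$, respectively $q$; the value zero is trivial. Call the subvariety $Y$, and write $[Y]=\sum c_\nu[X_\nu]$. Call $\nu$ \emph{full} if $\nu_1$ is as large as possible: $n$ in (a), and $n-1$ in (b).

We first show that only full shapes occur. The tangent spaces of $Y$ are conjugate to $T=\Sym^2A\oplus\Sym^2B$, respectively $T=A\wedge B$, where $\bC^n=A\oplus B$ and $A,B\ne0$. Write $v\cdot\bC^n$ for the space of symmetric, respectively exterior, products with $v$. For general $v=v_A+v_B$, the space $T\cap v\cdot\bC^n$ contains $v_A^2-v_B^2$, respectively $v_A\wedge v_B$. By semicontinuity it is nonzero for every $v\ne0$.

Suppose $c_\nu>0$. By Kleiman's theorem \cite{Kle}, $Y$ meets a general translate of the opposite Schubert cell transversally. So some $G_0$-translate of $T$ is complementary to $\fn_\nu^\perp$. If $\nu$ is not full, then $\fn_\nu^\perp\supset e_n\cdot\bC^n$, a contradiction.

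Now let $v$ be a general isotropic vector. The subspaces containing $v$ form a copy of $\LG(n-1)$, respectively $\bS_{n-1}$. Restriction to this copy deletes the first part of a full shape; see \cite{Pra}. It remains to identify its intersection with $Y$, which is transverse.

In (a), write $v=v_1+v_2$. Then $\Lambda_1\oplus\Lambda_2$ contains $v$ exactly when $v_i\in\Lambda_i$. The intersection is
$$\LG(a-1)\times\LG(b-1)\subset\LG(n-2)\subset\LG(n-1).$$
In (b), write $v=(u,\varphi)$. Then $W\oplus W^\perp$ contains $v$ exactly when $u\in W\subset\ker\varphi$. The intersection is
$$\Gr(q-1,n-2)\subset\bS_{n-2}\subset\bS_{n-1}.$$
The inductive hypothesis now determines every $c_\nu$.
\end{proof}

\subsection{The exceptional CHSS}\label{S:excreps}

The representation $V$ is minuscule, so every weight line lies on $X$. Hence $X$ contains the highest weight orbit of each irreducible constituent of $V$ under a Levi subgroup. The branching rules
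$$27=1+16+10,\qquad 56=1+27+27+1,\qquad 56=12+32+12$$
give minimally embedded subvarieties
$$\bS_5\subset\OP\subset E_7/P_7\qquad\hbox{and}\qquad\bS_6\subset E_7/P_7 .$$
The varieties $\bS_5$, $\bS_6$, $\OP$ have dimensions $10$, $15$, $16$ and degrees $12$, $286$, $78$. We read off their classes from Tables \ref{t:E6} and \ref{t:E7}.
\begin{itemize}
\item In $\OP$, the class of $\bS_5$ can only be $10_{12}$. By Section \ref{S:sections}, its hyperplane section has class $9_{12}$.
\item In $E_7/P_7$, the class of $\OP$ can only be $\gen{10_{12}}$. Its sections of codimension one and two have classes $\gen{9_{12}}$ and $\gen{8_5,8_7}$.
\item The equation $78x+98y=286$ has no solution in nonnegative integers. So $\bS_6$ has class $\gen{8_5,8_7,8_2}$.
\item In $E_7/P_7$, the class of $\bS_5$ is either $\gen{6_3,6_2}$ or $6[Q^{10}]$. The latter is impossible because $Q^{10}$ is Schur rigid \cite{Hong07,RT}.
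\end{itemize}

\section{Smoothability}\label{S:main}

\begin{theorem}\label{T:main}
Let $X_w$ be a Schubert variety of positive dimension in a CHSS $X$. The following are equivalent:
\begin{enumerate}
\item[(i)] $X_w$ is homologous to a smooth subvariety of $X$;
\item[(ii)] $X_w$ is smoothable;
\item[(iii)] $X_w$ appears in the list below.
\end{enumerate}

\noindent{\bf (a)} In $\Gr(k,n)$:
$$\Delta(w)=\{(i,j):0\le i\le a,\ 0\le j\le b,\ i+j\le a+b-m\},$$
where $a<k$, $b<n-k$, $0\le m\le\min(a,b)$, and $m\in\{0,1,\min(a,b)\}$.

\smallskip\noindent{\bf (b)} In a quadric: every $X_w$.

\smallskip\noindent{\bf (c)} In $\LG(n)$: the shapes $\delta_a+\delta_b$ with $0\le a\le b$ and $a+b\le n$, and the shapes $(N,N-1,\ldots,2)$ with $2\le N\le n$.

\smallskip\noindent{\bf (d)} In $\bS_n$: the shapes $(N-1,N-3,\ldots,N-2q+1)$ with $2\le2q\le N\le n$, and the shapes obtained from $\delta_{N-1}$, $N\le n$, by removing at most two boxes.

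\smallskip\noindent{\bf (e)} In $\OP$ and $E_7/P_7$: the linear spaces and the varieties of Table \ref{t:answer}.
\end{theorem}

\begin{table}[ht]\renewcommand{\arraystretch}{1.2}
\caption{The nonlinear smoothable $X_w$ in the exceptional CHSS.}\label{t:answer}
\begin{tabular}{|c|c|c|l|}\hline
$X$ & $\dim X_w$ & $\deg X_w$ & Smooth representative\\ \hline
$\OP$ & $5,\ldots,8$ & $2$ & linear sections of $Q^8$\\
 & $9,10$ & $12$ & linear sections of $\bS_5$\\
 & $13,\ldots,16$ & $78$ & linear sections of $X$\\ \hline
$E_7/P_7$ & $6,\ldots,10$ & $2$ & linear sections of $Q^{10}$\\
 & $10$ & $12$ & $\bS_5$\\
 & $14,15,16$ & $78$ & linear sections of $\OP$\\
 & $15$ & $286$ & $\bS_6$\\
 & $23,\ldots,27$ & $13110$ & linear sections of $X$\\ \hline
\end{tabular}
\end{table}

\begin{remarks*}
Counting the point, $17$ of the $27$ Schubert varieties of $\OP$ and $23$ of the $56$ Schubert varieties of $E_7/P_7$ are smoothable. Of these, $8$ and $13$, respectively, are singular.

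The theorem also answers the homological question for reducible spaces. Suppose that $Y\subset X_1\times X_2$ has class $[X_u\times X_v]$. Its projections have dimensions $\dim X_u$ and $\dim X_v$, so $Y$ is their product. Hence $[X_u\times X_v]$ has a smooth representative exactly when both factors do.
\end{remarks*}

\begin{proof}[Outline of proof of Theorem \ref{T:main}]
Proposition \ref{P:abstract} shows that (i) and (ii) are equivalent. Section \ref{S:reps} shows that (iii) implies (i), except for the quadrics, which are treated in Section \ref{S:Q}. In case (a), the value $m=\min(a,b)$ is Section \ref{S:iso} applied to $\Gr(a+1,a+b+2)\simeq\Gr(b+1,a+b+2)$. The subsections below prove that (i) implies (iii).
\end{proof}

For the rest of the paper we assume (i), take $T$ as in Theorem \ref{T:obstruction}, and write $C=\cC_T$.

\subsection{Grassmannian $\Gr(k,n)$}

Number rows and columns from zero, so that $\cC_{(i,j)}=\bP^i\times\bP^j$. By Lemma \ref{L:laced}, the corners $(i,j)$ of $\Delta(w)$ have a common sum $d$ and lie in consecutive rows. So $\Delta(w)$ has the form displayed in (a), with $d=a+b-m$ and $0\le m\le\min(a,b)$. If $x,y$ are the two hyperplane classes, then
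\begin{equation}\label{E:multideg}
x^iy^{d-i}\cdot C=\begin{cases}1&\hbox{if } a-m\le i\le a,\\0&\hbox{otherwise.}\end{cases}
\end{equation}
We assume $2\le m<\min(a,b)$ and show that $C$ is singular.

By \eqref{E:multideg}, the first projection of $C$ has dimension $a$, and its degree times the degree of a general fibre is one. So the image is a $\bP^a$, and the fibre over a general point $s$ is a linear space $L_s$ of dimension $b-m$. In the same way, the second projection of $C$ is a $\bP^b$.

Let $\ell\subset\bP^a$ be a general line. Its preimage in $C$ is irreducible by Bertini's theorem. By \eqref{E:multideg} with $i=a-1$, this preimage maps birationally onto a linear subspace of $\bP^b$ of dimension $b-m+1$. Hence two general $L_s$ meet in codimension one.

Linear spaces that meet pairwise in codimension one either lie in a common space of one more dimension, or contain a common subspace of codimension one. The $L_s$ sweep out $\bP^b$ and $m\ge2$, so the second alternative holds. Projection from the common subspace is given by a surjection $\beta:\bC^{b+1}\to\bC^{m+1}$. The space $L_s$ is the closure of the fibre over a point $\phi(s)\in\bP^m$.

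The dominant rational map $\phi$ takes a general line birationally onto a line. So it is given by a linear surjection $\alpha:\bC^{a+1}\to\bC^{m+1}$. Therefore $C$ lies in
$$\{([s],[t])\in\bP^a\times\bP^b:\ \alpha(s)\wedge\beta(t)=0\}.$$
This variety is irreducible of codimension $m$, so it equals $C$. Since $m<\min(a,b)$, it has a point with $\alpha(s)=\beta(t)=0$. Near that point it is the product of an affine space and the cone over $\bP^1\times\bP^m$, which is singular. This proves case (a).

\subsection{Quadric hypersurface $Q^n$}\label{S:Q}

A Schubert variety of $Q^n$ is either a linear space or a linear section of codimension less than $n/2$. In the second case it is homologous to a general linear section, which is smooth. This proves case (b).

\subsection{Lagrangian Grassmannian $\LG(n)$}

Identify $\cC$ with $\bP^{n-1}$, with coordinates $x_i$ dual to the $e_i$. Then $C$ is defined by the quadrics that annihilate $T$, and $\cC_w$ is defined by the ideal
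$$J=(x_ix_j:\ i\le j,\ (i,j)\notin\Delta(w)).$$
Let $\mu$ be the shape of $X_w$. Put $N=\mu_1$, and let $m$ be the number of rows of $\mu$. Note that $\dim\cC_w=m-1$. In this case $\cC_w$ may be nonreduced and $C$ may be disconnected.

The ideal $J$ is strongly stable and generated by quadrics, so it is $2$-regular \cite{EK}. Its saturation is $J+(x_{N+1},\ldots,x_n)$, because $x_1$ is not a zero divisor modulo this ideal. The saturation agrees with $J$ in degree two.

By flatness and semicontinuity, the ideal sheaf $\cI$ of $C$ is also $2$-regular. So for $k\ge1$ the sheaf $\cI(k)$ has no higher cohomology, and $h^0(\cI(k))$ is the same as for $\cC_w$. This has two consequences.
\begin{itemize}
\item For $k=1$: the span of $C$ is $\bP E$ with $\dim E=N$. We may take $E=\mathrm{span}\{e_1,\ldots,e_N\}$. Since $H^1(\cI(1))=0$, the spans $\bP E_i$ of the connected components of $C$ are independent, so $E=E_1\oplus\cdots\oplus E_r$.
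\item For $k=2$: every quadric through $C$ annihilates $T$. So $T$ is spanned by the squares $v^2$ with $[v]\in C$. Thus $T=\bigoplus T_i$ with $T_i\subset\Sym^2E_i$.
\end{itemize}
A subspace of $\Sym^2E$ that is stable under the standard Borel subgroup of $\GL(E)$ is $B_0$-stable. Lemma \ref{L:limits}(b) therefore gives
\begin{equation}\label{E:pure}
T'\in\overline{\GL(E)\cdot T}\quad\Longrightarrow\quad\fn_w\in\overline{\GL(E)\cdot T'} .
\end{equation}

\smallskip
{\bf (A)} Suppose $r\ge2$. We claim that $T\cap vE\ne0$ for every nonzero $v\in E$. Otherwise, choose a complement $E'$ to $v$ and scale $v$ to zero. Then $T$ tends to its projection $T'\subset\Sym^2E'$. By \eqref{E:pure}, $\fn_w$ lies in the symmetric square of a hyperplane of $E$. This is false, because $\fn_w\supset e_1E$.

Take $v=\sum v_i$ with $0\ne v_i\in E_i$. By the claim there is $v'=\sum v_i'\ne0$ with $vv'\in T$. For $i\ne j$, the component of $vv'$ in $E_i\otimes E_j$ vanishes:
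$$v_i\otimes v_j'+v_i'\otimes v_j=0 .$$
Hence $v_i'=t_iv_i$, with $t_i+t_j=0$ for all $i\ne j$. This forces $r=2$ and $v_1^2-v_2^2\in T_1\oplus T_2$. As $v_1$ and $v_2$ were arbitrary, $T=\Sym^2E_1\oplus\Sym^2E_2$. So $X_T=\LG(a)\times\LG(b)$, where $a,b$ are the dimensions of $E_1,E_2$. Proposition \ref{P:products} gives $\mu=\delta_a+\delta_b$.

\smallskip
{\bf (B)} Suppose $r=1$. Then $C$ is an irreducible nondegenerate subvariety of $\bP E$ of codimension $c=N-m$. Let $W$ and $W_w$ be the annihilators of $T$ and $\fn_w$ in $\Sym^2E^*$. Castelnuovo's bound on the number of quadrics through such a variety gives $\dim W\le\binom{c+1}2$. On the other hand, $W_w$ contains $\Sym^2U$, where $U=\mathrm{span}\{x_{m+1},\ldots,x_N\}$. Hence
\begin{equation}\label{E:W}
W_w=\Sym^2U\qquad\hbox{and}\qquad\dim W=\tbinom{c+1}2 .
\end{equation}

Let $f:E\to W^*$ be the quadratic map defined by $W$. We claim that the rank $\rho$ of $df_v$ is at most $c$ for every $v\ne0$. Choose coordinates on $E$ such that only one of them, say $z$, is nonzero at $v$. The leading forms of the elements of $W$, with respect to the degree in $z$, span a limit of translates of $W$. This limit contains $zU'$ for a space $U'$ of linear forms with $\dim U'=\rho$. The existence of a subspace of this kind is a closed $\GL(E)$-invariant condition. By \eqref{E:pure} it holds for $W_w=\Sym^2U$. So $\rho\le\dim U=c$.

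It follows that the closure $\Sigma$ of $f(E)$ is an irreducible cone of dimension at most $c$. Take $[v]\in C$. Then $f(v)=0$, and $df_v$ has rank $c$ because $W$ defines the smooth scheme $C$. Since $df_v(u)=\lim_{t\to0}f(v+tu)/t$, the cone $\Sigma$ contains the $c$-dimensional linear space $df_v(E)$. So $\Sigma$ equals this space. But $\Sigma$ spans $W^*$, whence $\dim W=c$.

Comparison with \eqref{E:W} gives $c\le1$. Thus $\mu=\delta_N$ or $\mu=(N,\ldots,2)$. This proves case (c).

\subsection{Spinor variety $\bS_n$}

Here $C\subset\Gr(2,n)$ is a family of lines in $\bP^{n-1}$. The Schubert variety $\cC_{(i,j)}$ has dimension $i+j-3$ and is dual to the class $\sigma_{j-2,i-1}$. By Lemma \ref{L:laced}, the maximal elements of $\Delta(w)$ are
$$(p,N),\ (p+1,N-1),\ \ldots,\ (q,N+p-q)$$
for some $p\le q$ and $N\le n$. If $p=1$, the shape is $(N-1,N-3,\ldots,N-2q+1)$, which is on the list. So assume $p\ge2$, and put $c=N-1-p$. We will prove that
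\begin{equation}\label{E:c}
c\le1,\qquad\hbox{or}\qquad c=2\ \hbox{ and }\ q>p .
\end{equation}
In these cases the shape is $\delta_{N-1}$ with $c$ boxes removed, as required. We may assume $c\ge1$.

\smallskip
{\bf (A)} \emph{The lines through a general point.} Let $\mathcal U=\{(x,L):x\subset L\in C\}$ be the universal line, of dimension $N+p-2$. Put $h=c_1(x^*)$ and $h'=c_1((L/x)^*)$. For $i<j$ with $i+j=N+p$ we have
$$\int_{\mathcal U}h^{j-1}h'^{\,i-1}=\int_C\sigma_{j-2,i-1},$$
which is the coefficient of $[\cC_{(i,j)}]$ in $[C]$.

Suppose that the lines of $C$ sweep out a variety $\Sigma$ of dimension $j-1$, and that those through a general $x\in\Sigma$ form a family $\Phi_x\subset\bP(\bC^n/x)$ of dimension $i-1$. Then $i<j$, $h^j=0$, and the integral above equals $\deg\Sigma\cdot\deg\Phi_x$. By Lemma \ref{L:laced}, $(i,j)=(p,N)$ and both degrees are one.

So $\Sigma=\bP^{N-1}$, and $C$ has codimension $c$ in $\Gr(2,N)$. The lines of $C$ through a general point $x$ are all the lines through $x$ in a linear space $\bP\Pi_x$ of dimension $p$. Let $e$ be the degree of the forms that define the rational map
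$$\Pi:\bP^{N-1}\dashrightarrow\Gr(p+1,N)$$
in Pl\"ucker coordinates, with common factors removed.

\smallskip
{\bf (B)} \emph{An upper bound for $e$.} Take a general line $\ell$ and a general linear space $M$ of codimension $p+1$ in $\bP^{N-1}$. There are $e$ points $x\in\ell$ for which $\bP\Pi_x$ meets $M$. They give $e$ distinct lines of $C$ that meet both $\ell$ and $M$. Kleiman's theorem and Pieri's formula yield
$$e\ \le\ \int_C\sigma_{N-3}\,\sigma_p\ =\ \int_C(\sigma_{N-2,p-1}+\sigma_{N-3,p}),$$
where the last term is omitted if $p>N-3$. So $e\le1$ if $q=p$, and $e\le2$ if $q>p$.

\smallskip
{\bf (C)} \emph{A lower bound for $e$.} Let $L\in C$ be general. Put $Q=\bC^N/L$, and let $\mathcal N=\Hom(L,Q)/T_LC$ be the $c$-dimensional normal space. For $x\in\bP L$ set
$$K_x=T_LC\cap\Hom(L/x,Q)=\ker\big(\Hom(L/x,Q)\to\mathcal N\big).$$
Then $\dim K_x\ge N-2-c=p-1\ge1$. For general $x$ the space $K_x$ is the tangent space of $\Phi_x$ at $L$. So it equals $\Hom(L/x,\Pi_x/L)$ and has dimension $p-1$.

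The variety $C$ is a smooth linear section of $\Gr(2,N)$. Lemma \ref{L:lines}, applied to $C$, shows that
$$Z=\bP(T_LC)\cap(\bP L\times\bP Q)$$
is smooth. The fibres of $Z\to\bP L$ are the nonempty linear spaces $\bP K_x$. Hence $Z$ is connected, and so irreducible. Since the base is a curve, all the fibres have the same dimension. Thus $\dim K_x=p-1$ for \emph{every} $x\in\bP L$.

It follows that the map of bundles $Q\otimes\cO\to\mathcal N\otimes\cO(1)$ on $\bP L$ is surjective. Its kernel has degree $-c$, and the general fibre of the kernel is $\Pi_x/L$. So the restriction of $\Pi$ to the line $\bP L$ has degree $c$. Therefore $c\le e$.

Together with (B), this gives \eqref{E:c} and proves case (d).

\subsection{The exceptional CHSS}

We begin with a numerical test.

\begin{lemma}\label{L:genus}
The ideal $\Delta(w)$ is not one of those in Table \ref{t:genus}.
\end{lemma}

\begin{table}[ht]\renewcommand{\arraystretch}{1.2}
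\caption{Invariants of $\cC_w$.}\label{t:genus}
\begin{tabular}{|c|l|c|c|c|c|}\hline
$X$ & $\Delta(w)$ & $d=\dim\cC_w$ & $\dim\bP\fn_w$ & degree & $g$\\ \hline
$\OP$ & $\gen{(4),(31)}$ & 4 & 6 & 3 & 0\\
 & $\gen{(42),(321)}$ & 6 & 10 & 7 & 2\\ \hline
$E_7/P_7$ & $\gen{5_1,5_2}$ & 5 & 7 & 3 & 0\\
 & $\gen{7_5,7_2}$ & 7 & 11 & 7 & 2\\
 & $\gen{8_7,8_2}$ & 8 & 13 & 9 & 3\\
 & $\gen{9_{12},9_9}$ & 9 & 16 & 21 & 16\\
 & $\gen{11_{12},11_{33}}$ & 11 & 20 & 45 & 52\\ \hline
\end{tabular}
\end{table}

\begin{proof}
The degrees and sectional genera in the table are computed by \eqref{E:genus}. By flatness they are also those of $C\subset\bP T$. In every row $\dim\bP T\le2d-2$. The Barth--Larsen theorem \cite[\S3.2]{Laz} then says that the Picard group of the smooth variety $C$ is generated by the hyperplane class $H$. So
$$2g-2=\big(K_C+(d-1)H\big)H^{d-1}$$
is divisible by $\deg C$. This fails in every row.
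\end{proof}

\emph{The Cayley plane.} Ten varieties of Table \ref{t:E6} must be excluded.
\begin{itemize}
\item For $6_3$, $8_7$, $9_9$, $10_{21}$ and $12_{45}$, the scheme $\cC_w$ is not pure-dimensional, contrary to Lemma \ref{L:laced}.
\item For $8_5$, $11_{12}$ and $12_{33}$, the smooth variety $C\subset\bS_5$ has the Schubert class of shape $(4,1)$, $(4,3)$ or $(4,2,1)$. This is impossible by case (d).
\item The varieties $7_5$ and $11_{33}$ are excluded by Lemma \ref{L:genus}.
\end{itemize}
This proves case (e) for $\OP$.

\smallskip
\emph{The Freudenthal variety.} Suppose first that $\Delta(w)$ has one maximal element $\gamma$. Then $C\subset\OP$ is a smooth representative of $[\cC_\gamma]$. So $\cC_\gamma$ is a linear space, a quadric, $9_{12}$ or $10_{12}$, or has dimension at least $13$. Accordingly $X_w$ is a linear space, a quadric, $\gen{9_{12}}$ or $\gen{10_{12}}$, or has dimension at least $24$. All of these are on the list.

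Otherwise, by Lemma \ref{L:laced}, $\Delta(w)$ is generated by at least two varieties of Table \ref{t:E6} of the same dimension. There are twelve such ideals. The five ideals
$$\gen{4_1,4_1'},\quad\gen{6_3,6_2},\quad\gen{8_5,8_7},\quad\gen{8_5,8_7,8_2},\quad\gen{12_{45},12_{33}}$$
are on the list; their Schubert varieties have dimensions $6$, $10$, $14$, $15$ and $23$. Five more are excluded by Lemma \ref{L:genus}. The ideal $\gen{8_5,8_2}$ is excluded by Lemma \ref{L:laced}, because $8_5\cap8_2=6_2$ has codimension two. The twelfth ideal passes all of these tests, and the next lemma disposes of it.

\begin{lemma}
The ideal $\Delta(w)$ is not $\gen{10_{12},10_{21}}$.
\end{lemma}

\begin{proof}
Suppose that it is. Then $\dim C=10$, $\dim T=19$, and $\Delta(w)$ consists of the roots in $\Delta(\fg_1)$ of height at most $11$. The highest root $\theta$ of $\fe_6\subset\fg_0$ has height $11$. So the root vector $e_\theta$ annihilates $\fn_w$, and the vector field that it defines on $\OP$ vanishes along $\cC_w$.

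By Lemma \ref{L:fields}, some nonzero $\xi\in\fe_6=H^0(\OP,T\OP)$ vanishes along $C$. Since $C$ is irreducible and spans $\bP T$, the space $T$ lies in an eigenspace of $\xi$ on $\fg_{-1}=\bC^{27}$.

We claim that $\xi$ is conjugate to $e_\theta$. The orbit of $e_\theta$ has dimension $22$, and every other nonzero adjoint orbit of $E_6$ has dimension at least $32$. The closure of the cone over the orbit of $\xi$ contains a nilpotent orbit of the same dimension as the orbit of $\xi$ \cite{BoK}. If the claim fails, this closure therefore contains the nilpotent orbit $2A_1$, by the closure ordering \cite[\S13.4]{Car}. An element of $2A_1$ acts on $\bC^{27}$ with Jordan blocks $3,2^8,1^8$, so its only eigenspace has dimension $17$. But having an eigenspace of dimension at least $19$ is a closed condition, invariant under scaling and conjugation. This proves the claim.

So we may take $\xi=e_\theta$. Under $\mathrm{SL}_2\times\mathrm{SL}_6$ we have $27=(2,6)+(1,15)$. Thus $\im\xi\subset\ker\xi$ have dimensions $6$ and $21$, and $T$ has codimension two in $\ker\xi$. Choose a point $x\in\bP(T\cap\im\xi)$. The group $\mathrm{SL}_6$ centralizes $\xi$ and acts transitively on $\bP(\im\xi)$. So we may assume that $x$ is the highest weight line. In particular $x\in\OP\cap\bP T=C$.

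Let $\omega$ be the highest weight. The affine tangent space $\widehat T_x\OP$ has dimension $17$. Its weights are $\omega$ and the $\omega-\alpha$, where $\alpha$ is a root with $\langle\omega,\alpha^\vee\rangle=1$. The vector $e_\theta$ annihilates a weight space unless the weight pairs to $-1$ with $\theta^\vee$. Among these weights that happens only for $\omega-\theta$. Hence
$$\dim(\widehat T_x\OP\cap\ker\xi)=16\qquad\hbox{and}\qquad\dim(\widehat T_x\OP\cap T)\ge14 .$$
The Zariski tangent space of $C$ at $x$ thus has dimension at least $13$. This contradicts the smoothness of $C$.
\end{proof}

This proves case (e), and with it Theorem \ref{T:main}.

\end{document}
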